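\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\L{\mathcal{L}}
\def\P{\mathcal{P}}
\def\D{\mathcal{D}}
\def\V{\mathcal{V}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Shadowing in Arnold Diffusion with Weak Torsion:\\ Sharp Thresholds and Optimal Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a normally hyperbolic cylinder of dimension $2n$ whose inner map is $\epsilon^k$-close to an integrable map with torsion $\epsilon^\tau$, and a chain of almost invariant tori joined by the scattering map with transversality $\epsilon^\upsilon$. We prove that the chain is shadowed when $k>\max\{\tau+2\upsilon,\frac32(\tau+\upsilon)\}$, for any polynomially small splitting angle. The condition $k>\tau+2\upsilon$ suffices when $n=1$ or when the frequency map has bounded distortion. If the distortion is bounded and the scattering map moves the actions by $O(\epsilon^\upsilon)$, a drift of order one along the chain takes time $O(\epsilon^{-\tau-\upsilon}\log\frac1\epsilon)$, through all resonances and for arbitrarily anisotropic torsion. Examples show that both thresholds and the time are optimal. This improves a theorem of Clarke, Fejoz and Guardia.
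\end{abstract}

\section{Introduction}

In its geometric form, Arnold's mechanism of instability \cite{Ar} combines two maps of a normally hyperbolic cylinder: the inner map, and the scattering map, which records homoclinic excursions \cite{DLS06,DLS08}. One builds an itinerary from these two maps and then looks for a true orbit that follows it. The shadowing lemmas of \cite{GT,GLS} ask little of the inner map, but give no useful control of the time. Uniform passage times for finite itineraries of transition maps were obtained recently in \cite{ADGR}. Under a twist condition, correctly aligned windows give both infinite chains and time estimates \cite{GL}.

Clarke, Fejoz and Guardia \cite{CFG} extended the method of windows to cylinders of any even dimension with small torsion, and applied it to the four-body problem \cite{CFG2}. Their theorem involves the splitting angle $\epsilon^\sigma$, the torsion $\epsilon^\tau$, the transversality $\epsilon^\upsilon$ of the scattering map, and the distance $\epsilon^k$ from the inner map to an integrable one. It shadows a transition chain if
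\begin{equation}\label{eq_cfg}
k\ge 2(\rho+\tau)+1,\qquad \rho=\max\{2\sigma,2\upsilon,\tau\},
\end{equation}
and it takes time of order $\epsilon^{-\rho-\tau-\upsilon}$ to make $\epsilon^{-\upsilon}$ transitions. The present paper determines the optimal condition and the optimal time.
\begin{itemize}
\item Condition \eqref{eq_cfg} can be replaced by $k>\max\{\tau+2\upsilon,\frac32(\tau+\upsilon)\}$. If $n=1$, or if the frequency map has bounded distortion, $k>\tau+2\upsilon$ is enough. The splitting angle does not enter (Theorem \ref{thm1}).
\item With bounded distortion and a perturbative scattering map, the time is $O(\epsilon^{-\tau-\upsilon}\log\frac1\epsilon)$ in the whole range $k>\tau+2\upsilon$ (Theorem \ref{thm2}).
\item Shadowing can fail at each of the two thresholds, and the time cannot be shortened, not even by the logarithm (Theorem \ref{thm3}).
\end{itemize}
For example, when $\sigma=\tau=\upsilon=1$, the condition $k\ge7$ becomes $k>3$, and the time $\epsilon^{-4}$ becomes $\epsilon^{-2}\log\frac1\epsilon$.

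For a priori unstable Hamiltonians with uniform torsion, the time $\epsilon^{-1}\log\frac1\epsilon$ is known from the work of Cresson and Guillet \cite{CG}, Berti, Biasco and Bolle \cite{BBB}, Treschev \cite{Tr}, and Davletshin and Treschev \cite{DT}. Several of these works reach $k=1$ by using the Hamiltonian structure, and we do not recover them. From \cite{BBB} we take the idea of using ergodisation and of summing the delays caused by resonances. The idea of going around resonances of codimension two is in \cite{DLS16}. With weak torsion this is not enough, because independent resonances can be almost parallel and so block the way together. Lemma \ref{lem_values} deals with this difficulty.

\section{Set-up, Assumptions, and Results}

\subsection{Definitions}

Let $F$ be a diffeomorphism of a manifold $M$, depending on a small parameter $\epsilon>0$. Let $\Lambda\simeq\T^n\times\P$, with $\T=\R/\Z$ and $\P\subset\R^n$ open, be a normally hyperbolic manifold, invariant or locally invariant. We write $y=(q,p)$ for its points, $f=F|_\Lambda$ for the inner map, and $\L(p^*)=\{p=p^*\}$ for its leaves. A homoclinic channel $\Gamma$ defines a scattering map $S=(S_q,S_p):U\to\Lambda$ on an open set $U\subset\Lambda$: the strong unstable leaf of $y$ and the strong stable leaf of $S(y)$ meet on $\Gamma$ \cite{DLS08}. We do not require $F$ to be symplectic.

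A \emph{chain} is a finite or infinite sequence of leaves $\L_j=\L(p_j^*)$, $j\ge1$, with $B(p^*_j,r_0)\subset\P$ for a fixed $r_0>0$. The exponents $\sigma,\tau,\upsilon\ge0$ and $k>0$ are real. Constants $c,C>0$, and all bounds called uniform, are independent of $\epsilon$, of $j$ and of the length of the chain. They may depend on the accuracy $\eta$ in the theorems.

\begin{definition}
Let $X\subset\R^n$ be bounded and open, and let $B\subset\R^n$ be open and connected. A continuous map $\varphi:\overline X\to\R^n$ \emph{covers} $B$ if $\varphi(\partial X)\cap B=\emptyset$ and the Brouwer degree $\deg(\varphi,X,b)$ is nonzero for $b\in B$.
\end{definition}

\subsection{Statement of Theorem \ref{thm1}}

We state the assumptions with their uniformity in $\epsilon$ made explicit.

\begin{enumerate}[{[}{A}1{]}]
\item Near $\Lambda$ there are Fenichel coordinates $(y,s,u)$, in which distances are uniformly comparable to those of $M$. Put $w=(y,s)$. On $\{|s|,|u|\le1\}$ the first and second derivatives of $F$ are uniformly bounded, and
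\begin{gather*}
F(y,0,u)=(f(y),0,\ast),\qquad F(y,s,0)=(f(y),\ast,0),\\
\|\partial_sF_s\|\le\lambda,\qquad\|(\partial_uF_u)^{-1}\|\le\lambda,\qquad\|\partial_wF_w\|\le\lambda_c,
\end{gather*}
for constants $\lambda_c\ge1$ and $\lambda<1/\lambda_c$. The last norm may be taken in an adapted metric, uniformly equivalent to the flat one. The map $f^{-1}$ is uniformly Lipschitz.

There is a fixed $t_0\in\mathbb N$ such that $F^{-t_0}(\Gamma)$ consists of the points $(f^{-t_0}y,0,u_\Gamma(y))$, $y\in U$, with $u_\Gamma$ continuous and $|u_\Gamma|\le\frac12$. The map $\Phi=F^{2t_0}$ sends such a point to $(f^{t_0}S(y),s,0)$ with $|s|\le\frac12$. It has uniformly bounded first and second derivatives on a ball of fixed radius about the point, and at the point $\|(\partial_u\Phi_u)^{-1}\|\le C\epsilon^{-\sigma}$.

\item The inner map is
\[
f(q,p)=(q+g(p),p)+O(\epsilon^k),
\]
where the error is continuous and is measured in the $C^0$ norm, and
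\[
\|Dg\|+\|D^2g\|\le C,\qquad \|Dg^{-1}\|\le C\epsilon^{-\tau}.
\]
Here $Dg^{-1}$ is the inverse of the Jacobian matrix.

\item Let $\delta_0=c\epsilon^\upsilon$. For each transition $j\to j+1$ there is a connected open set $Q_j\subset\R^n$, of diameter at most $C$, such that $\overline Q_j\times\overline B(p_j^*,\delta_0)$ projects into $U$. On this set $S_q$ has a continuous lift with oscillation at most $C$. For each $p\in\overline B(p_j^*,\delta_0)$, the map $S_p(\cdot,p):\overline Q_j\to\R^n$ covers $B(p^*_{j+1},2\delta_0)$.
\end{enumerate}

\begin{remark}
Assumption [A1] is the form in which normal hyperbolicity and the splitting angle are used in \cite[Sections 4.1 and 5.2]{CFG}. For the coordinates, see \cite{JT}. Assumption [A3] is a topological form of transversality of order $\epsilon^\upsilon$. Indeed, suppose that $S$ is uniformly Lipschitz, that $S_p(q_j^*,p_j^*)=p_{j+1}^*$, and that $\|(\partial_qS_p)^{-1}\|\le C\epsilon^{-\upsilon}$ on a ball of fixed radius about $(q_j^*,p_j^*)$. Let $Q_j$ be the image of $B(p_{j+1}^*,c\epsilon^\upsilon)$ under the inverse branch of $S_p(\cdot,p_j^*)$ given by Lemma \ref{lem_inverse}. Then [A3] holds, with a smaller constant in $\delta_0$.

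Suppose instead that the bound is known only on a ball of radius $c\epsilon^{\max\{\sigma,\upsilon\}}$, which is the size of the windows at the channel in \cite{CFG}. The same argument gives [A3] with the exponent $\upsilon+\max\{\sigma,\upsilon\}\le\rho$. Even then, Theorem \ref{thm1} requires less than \eqref{eq_cfg}, and its transitions take time $O(\epsilon^{-\rho-\tau})$.
\end{remark}

We say that the frequency map has \emph{bounded distortion} if the following holds.
\begin{enumerate}[{[}{B}1{]}]
\item $g=\omega+A\,G$, where the vector $\omega$ and the matrix $A$ depend on $\epsilon$ in any way, while $DG^{-1}$ and the derivatives of $G$ of orders one to three are uniformly bounded.
\end{enumerate}
This allows $n$ different time scales. It holds for $g=\nabla\sum_i\epsilon_ih_i(p_1,\dots,p_i)$ when the $h_i$ are bounded in $C^4$, $|\partial_i^2h_i|\ge c$ and $\epsilon_{i+1}/\epsilon_i\to0$.

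\begin{theorem}\label{thm1}
Assume [A1--3] and $k>\tau+2\upsilon$. If $n\ge2$, assume also that either $k>\frac32(\tau+\upsilon)$ or [B1] holds. Fix $\eta>0$. For all small $\epsilon$ there are $z_j\in M$ and $n_j\in\mathbb N$ such that
\[
z_{j+1}=F^{n_j}(z_j),\qquad d(z_j,\L_j)<\eta\,\epsilon^\upsilon,\qquad
n_j\le C\Big(\epsilon^{-\tau-\upsilon}+\sigma\log\frac1\epsilon\Big).
\]
\end{theorem}

When $\tau\le\upsilon$, the additional condition for $n\ge2$ is automatic.

\subsection{Statement of Theorem \ref{thm2}}

To go faster we let the orbit leave the chain by a fixed small distance. For this we assume that $S_p$ has the form provided by Melnikov theory. No condition on $S_q$ is needed.
\begin{enumerate}[{[}{B}1{]}]
\setcounter{enumi}{1}
\item For each transition there is $q_j^*$ with $S_p(q_j^*,p_j^*)=p_{j+1}^*$ and $B(q_j^*,r_0)\times B(p_j^*,r_0)\subset U$. On this product,
\[
S_p(q,p)=p+\epsilon^\upsilon\psi(q,p),\qquad\|\psi\|_{C^2}\le C,\qquad\|(\partial_q\psi)^{-1}\|\le C.
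\]
\end{enumerate}

\begin{theorem}\label{thm2}
Assume [A1], [A2], [B1] and [B2], with $\upsilon>0$ and $k>\tau+2\upsilon$. Fix $\eta>0$. For all small $\epsilon$ there are $z_j\in M$ and $n_j\in\mathbb N$ such that $z_{j+1}=F^{n_j}(z_j)$, $d(z_j,\L_j)<\eta$, and any $N$ consecutive transitions satisfy
\[
n_i+\dots+n_{i+N-1}\le C\,(N+\epsilon^{-\upsilon})\,\epsilon^{-\tau}\log\frac1\epsilon.
\]
In particular, $O(\epsilon^{-\upsilon})$ transitions take time $O(\epsilon^{-\tau-\upsilon}\log\frac1\epsilon)$.
\end{theorem}

\subsection{Statement of Theorem \ref{thm3}}

\begin{theorem}\label{thm3}
Fix $n$ and the exponents. In each of the following cases there is a family $F$ that satisfies [A1--3] and [B2] along a chain $\L_1,\dots,\L_N$ with $N=O(\epsilon^{-\upsilon})$, and has the stated property for small $\epsilon$. A \emph{crossing} is an orbit segment from the $\frac14$-neighbourhood of $\L_1$ to that of $\L_N$.
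\begin{enumerate}[(i)]
\item If $k\le\tau+2\upsilon$: [B1] holds and there is no crossing.
\item If $n\ge2$ and $\tau+2\upsilon<k\le\frac32(\tau+\upsilon)$: there is no crossing.
\item If $\upsilon>0$: $f$ is integrable, [B1] holds, and every crossing takes time at least $c\,\epsilon^{-\tau-\upsilon}\log\frac1\epsilon$.
\end{enumerate}
In (i) and (iii), the maps $f$ and $S$ are analytic and exact symplectic.
\end{theorem}

\begin{remark}
Thus Theorems \ref{thm1} and \ref{thm2} are sharp under their assumptions. Two limitations remain. First, the ambient maps $F$ of Theorem \ref{thm3} are not symplectic. Second, the error in (i) is $O(\epsilon^k)$ in every $C^r$ norm, but the error in (ii) is $O(\epsilon^k)$ only in $C^0$, and that example is uniformly bounded only in $C^2$. We do not know whether stronger norms would give shadowing in the range of (ii) without [B1]. We also do not treat the extension to additional fast variables in \cite{CFG}.
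\end{remark}

\subsection{Heuristic Description of the Proofs}

Write
\[
\theta=\epsilon^\tau,\qquad\mu=\epsilon^k,\qquad\alpha=\epsilon^\sigma,
\]
and let $\delta$ be of order $\epsilon^\upsilon$. After a time of order $\log\frac1\epsilon$, an unstable disc is so close to a strong unstable leaf that a small splitting angle does no harm. This reduces both positive theorems to the cylinder.

A ball of actions of radius $\delta$ is sheared across the torus in time $K\sim1/(\theta\delta)$. Meanwhile the actions move by $K\mu$, which is less than $\delta$ when $k>\tau+2\upsilon$. In the language of the large gap problem \cite{DLS06}, the resonant islands are then narrower than a jump. Expanding the frequency about the time average of the action cancels the linear error. The quadratic error $(K\mu)^2$ must be less than $\theta\delta$, and this gives the second threshold.

For Theorem \ref{thm2} we follow a single disc and choose when it jumps. At distance $\Delta$ from the resonances of low order the waiting time is about $1/(\theta\Delta)$. The difficulty is circular: to avoid one list of resonances we must aim precisely, and precise aim requires avoiding a longer list. Lemma \ref{lem_values} yields a finite list whose avoidance at one step lets us avoid it at the next.

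Section \ref{sec_cover} recalls two topological tools, and Section \ref{sec_reduce} carries out the reduction. The three theorems are proved in Sections \ref{sec_p1}, \ref{sec_p2} and \ref{sec_p3}.

\section{Coverings and Inverse Branches}\label{sec_cover}

Coverings play the role of the correctly aligned windows of \cite{GL,ZG}. The following properties are the homotopy, excision and product rules for the degree \cite[Chapter 1]{De}. Suppose $\varphi:\overline X\to\R^n$ covers $B$.
\begin{enumerate}[(C1)]
\item Covering is preserved by homotopies that keep the image of $\partial X$ out of $B$. In particular, if $B=B(b,r)$ and $|\varphi'-\varphi|\le r'<r$, then $\varphi'$ covers $B(b,r-r')$.
\item Let $B'\subset B$ be bounded, open and connected, and let $X'=X\cap\varphi^{-1}(B')$. Then $\varphi|_{\overline{X'}}$ covers $B'$, and maps $\overline{X'}$ into $\overline{B'}$ and $\partial X'$ into $\partial B'$.
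\item If moreover $\chi:\overline{B'}\to\R^n$ covers $B''$, then $\chi\circ\varphi|_{\overline{X'}}$ covers $B''$.
\end{enumerate}

The second tool is Hadamard's classical lemma.

\begin{lemma}\label{lem_inverse}
Let $\varphi:\overline B(x_0,r)\subset\R^d\to\R^d$ be $C^1$, with $\|D\varphi^{-1}\|\le1/\vartheta$. Then $\varphi$ has a unique continuous right inverse on $\overline B(\varphi(x_0),\vartheta r)$ that sends $\varphi(x_0)$ to $x_0$. This branch is a $C^1$ embedding with Lipschitz constant $1/\vartheta$, and it depends continuously on $\varphi$ and $x_0$.
\end{lemma}

It is obtained by lifting the radial segments from $\varphi(x_0)$. The lifts have length at most $r$, so they stay in the domain.

\section{Reduction to the Cylinder}\label{sec_reduce}

The next proposition is a quantitative inclination lemma, in the spirit of \cite{CW,GT,GLS}. In its applications all the orbits of $f$ stay at a fixed distance from the boundary of $\Lambda$, and we consider only such orbits.

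\begin{proposition}\label{prop_discs}
Assume [A1] and let $0<\zeta<\frac14$. There are an integer $K_0\le C\log\frac1{\alpha\zeta}$ and a space $\D$ of compact discs in $M$, each with a label $y(D)\in\Lambda$, with the following properties.
\begin{enumerate}[(i)]
\item Each $y$ is the label of a disc $D(y)$, and $F^{-K_0}D(y)$ lies within $\zeta$ of $f^{-K_0-t_0}(y)$.
\item Each $D$ with $y(D)\in U$ has a \emph{landing point} $S^*(D)\in\Lambda$ within $\zeta$ of $S(y(D))$.
\item For each such $D$ and each $K\ge K_0$ there is $T_KD\in\D$ with
\[
T_KD\subset F^K(D),\qquad y(T_KD)=f^K(S^*(D)).
\]
With $K'=\lfloor K/2\rfloor$, the set $F^{K'-K}(T_KD)$ lies within $\zeta$ of $f^{K'-t_0}(S^*(D))$.
\end{enumerate}
The maps $y(\cdot)$, $D(\cdot)$, $S^*$ and $T_K$ are continuous.
\end{proposition}

\begin{proof}
Put $\zeta_0=c\alpha^2\zeta$ with $c$ small. Let $\D$ consist of the $C^1$ graphs $w=(y(u),s(u))$ over $|u|\le1$ with $|s|\le\zeta_0$ and $\|Dw\|\le\zeta_0$, in the $C^1$ topology. Set $y(D)=f^{t_0}(y(0))$. Let $D(y)$ be the constant graph $w=(f^{-t_0}y,0)$. It is a strong unstable leaf, which gives (i).

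\emph{Passage through the channel.} Let $y=y(D)\in U$, and consider $\varphi(u)=\Phi_u(w(u),u)$ for $|u-u_\Gamma(y)|\le c\alpha$. The matrix $D\varphi$ differs from the value of $\partial_u\Phi_u$ at the homoclinic point by at most $C(c\alpha+\zeta_0)$. Hence, for small $c$,
\[
\|D\varphi^{-1}\|\le C/\alpha,\qquad|\varphi(u_\Gamma(y))|\le C\zeta_0.
\]
By Lemma \ref{lem_inverse}, $\Phi(D)$ contains a graph $E_0$ over $|u|\le R_0=c_1\alpha^2$, of slope at most $\ell_0=C/\alpha$, on which $|s|\le1$. Here $c_1$ can be taken as small as we wish, provided the constant in $\zeta_0$ is chosen after it. The point $(y_E,s_E,0)$ of $E_0$ satisfies $|y_E-f^{t_0}S(y)|\le C\zeta_0/\alpha$. So $S^*(D)=f^{-t_0}(y_E)$ satisfies (ii).

\emph{Passage near the cylinder.} By [A1],
\[
\|\partial_uF_w\|\le C|s|,\qquad\|\partial_wF_u\|\le C|u|,\qquad|F_s|\le\lambda|s|.
\]
Choose $\lambda_1>\lambda$ and $\gamma$ with $\lambda_1\lambda_c<\gamma<1$, and put $R_t=\min\{1,R_0\gamma^{-t}\}$. Suppose $E_t$ is a graph over $|u|\le R_t$, of slope at most $\ell_t$, with $|s|\le\lambda^t$ and
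\begin{equation}\label{eq_cone}
CR_t\ell_t\le\lambda^{-1}-\lambda_1^{-1}.
\end{equation}
The map $u\mapsto F_u(w(u),u)$ fixes $0$, and the inverse of its derivative has norm at most $\lambda_1$. By Lemma \ref{lem_inverse}, $F(E_t)$ contains a graph $E_{t+1}$ over $|u|\le R_{t+1}$, of slope at most
\[
\ell_{t+1}=\lambda_1(\lambda_c\ell_t+C\lambda^t).
\]
This recursion gives $\ell_t\le C\ell_0\gamma^t$. Thus $R_t\ell_t\le CR_0\ell_0$, and \eqref{eq_cone} holds for all $t$ when $c_1$ is small. The point of $E_t$ over $u=0$ has $y$-coordinate exactly $f^t(y_E)$.

For $K\ge K_0$ and $T=K-2t_0$ we have $R_T=1$ and $\ell_T,\lambda^T\le\zeta_0$. So $T_KD=E_T$ belongs to $\D$, and its label is $f^K(S^*(D))$. A point of $E_t$ that reaches $E_T$ has $|u|\le\lambda_1^{T-t}$. It is therefore within $C(1+\ell_t)\lambda_1^{T-t}+C\lambda^t$ of $(f^ty_E,0,0)$. Taking $t=K'-2t_0$ completes (iii). Continuity follows from Lemma \ref{lem_inverse}.
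\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec_p1}

Let $\delta=c\epsilon^\upsilon\le\delta_0$, with $c$ small in terms of $\eta$. Apply Proposition \ref{prop_discs} with $\zeta=\delta$, and put
\[
K=\lceil C_1/(\theta\delta)\rceil+K_0,\qquad a=K\mu,
\]
where $C_1$ is a large constant. Then $K\le C(\epsilon^{-\tau-\upsilon}+\sigma\log\frac1\epsilon)$. Since $k>\tau+2\upsilon$, we have $a=o(\delta)$. If $k>\frac32(\tau+\upsilon)$, we also have $a^2=o(\theta\delta)$.

\subsection{Shearing by the Inner Map}

\begin{lemma}\label{lem_shear}
Let $p^*$ be an action of the chain, and let $(q_0,p_0):\overline X\to\R^n\times\overline B(p^*,\delta/2)$ be continuous. Suppose $p_0$ covers $B(p^*,\delta/2)$ and $q_0$ has oscillation at most $C$. Write $(q_t,p_t)=f^t(q_0,p_0)$ for the lifted iterates. Then, on some open $X'\subset X$, the map $q_K$ covers a ball of radius $cC_1-C$.
\end{lemma}

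\begin{proof}
For $t\le K$ we have $|p_t-p_0|\le Ca=o(\delta)$. Also
\[
q_K=q_0+K\Omega+O(a),\qquad\Omega=\frac1K\sum_{t<K}g(p_t).
\]
By (C1), it suffices to show that $\Omega$ covers a ball of radius $c\theta\delta$ on some $X'$.

Suppose first that $k>\frac32(\tau+\upsilon)$. The mean $\bar p=\frac1K\sum_{t<K}p_t$ covers $B(p^*,\delta/4)$, by (C1). Lemma \ref{lem_inverse} gives a topological ball in $B(p^*,\delta/4)$ that $g$ maps homeomorphically onto $B(g(p^*),c\theta\delta)$. By (C2) and (C3), $g\circ\bar p$ covers the latter ball on some $X'$. In the Taylor expansions of the $g(p_t)$ about $\bar p$, the linear terms sum to zero. Hence
\[
\Omega=g(\bar p)+O(a^2)=g(\bar p)+o(\theta\delta),
\]
and (C1) finishes this case.

If [B1] holds, apply the same argument to $G$, with $1$ in place of $\theta$. As $a^2=o(\delta)$, the mean of the $G(p_t)$ covers a ball of radius $c\delta$. Since $\|A^{-1}\|\le C/\theta$, the image of this ball under $x\mapsto\omega+Ax$ contains a ball of radius $c\theta\delta$.

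If $n=1$, then $g$ is monotone near $p^*$ and $|g'|\ge c\theta$. At a point of $\partial X$, all the $p_t$ lie on the same side of $p^*$, at distance at least $\delta/4$. So the linear homotopy from $g\circ p_0$ to $\Omega$ keeps $\partial X$ out of $B(g(p^*),c\theta\delta)$.
\end{proof}

\subsection{Construction of the Orbit}

We construct bounded open sets $X_1\supset X_2\supset\cdots$ and continuous families of discs $D_j(x)$, $x\in\overline X_j$, with $D_{j+1}(x)=T_KD_j(x)$. The label of $D_j(x)$ will have a continuous lift $(q^j(x),p^j(x))$ such that
\begin{equation}\label{eq_ind}
q^j(\overline X_j)\subset\overline Q_j,\qquad q^j\text{ covers }Q_j,\qquad|p^j-p_j^*|\le\delta.
\end{equation}
Start with $X_1=Q_1$ and $D_1(x)=D(x,p_1^*)$. If the chain is finite, let $Q_j$ be any unit ball for its last index.

Assume \eqref{eq_ind}. By [A3] and (C3), the map $S_p(q^j,p_j^*)$ covers $B(p_{j+1}^*,2\delta_0)$. Since $q^j(\partial X_j)\subset\partial Q_j$, [A3] also lets us deform $p_j^*$ linearly to $p^j$. So $S_p(q^j,p^j)$ covers the same ball. By (C1), the action of $S^*(D_j(x))$ covers $B(p_{j+1}^*,\delta/2)$. Restrict to the preimage of this ball, using (C2). The angle of $S^*(D_j(x))$ has a continuous lift of bounded oscillation, so Lemma \ref{lem_shear} applies.

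For large $C_1$, the ball in that lemma contains an integer translate of $Q_{j+1}$. Subtract this integer vector from the lift and restrict once more by (C2). This defines $X_{j+1}$ and proves \eqref{eq_ind} for $j+1$.

Each $X_j$ is nonempty. So for every $N$ there is an orbit segment that visits $D_1(x),\dots,D_N(x)$ at intervals of $K$ iterates, for some $x$. Let $z_1$ be the point $K_0$ iterates before its visit to $D_1(x)$, and let $z_{j+1}$ be the point $\lfloor K/2\rfloor$ iterates after its visit to $D_j(x)$. Proposition \ref{prop_discs} gives $d(z_j,\L_j)\le C\delta\le\eta\epsilon^\upsilon/2$, and $n_j\le2K$. The times do not depend on $N$, and the starting points lie in a compact set. Letting $N\to\infty$ along a subsequence gives the result for infinite chains. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec_p2}

Put $\delta=\epsilon^\upsilon$, and apply Proposition \ref{prop_discs} with $\zeta=\delta^2$. Then $K_0=O(\log\frac1\epsilon)$.

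Step $j$ uses only a small fixed neighbourhood of $p_j^*$, on which $G$ is a chart. We take $G(p)$ as the action there. This preserves [A2] and [B2], with a smaller $r_0$ and with $\psi$ replaced by $\int_0^1DG(p+t\delta\psi)\psi\,dt$. Nearby charts agree on their overlaps. We may therefore assume
\[
g(p)=\omega+Ap,\qquad c\theta|m|\le|A^Tm|\le C|m|\quad(m\in\R^n).
\]
For $m\in\Z^n\setminus\{0\}$, the resonance $\mathcal R_m=\{p:\langle m,g(p)\rangle\in\Z\}$ is a union of parallel hyperplanes, spaced at least $c/|m|$ apart. The distance to it is
\[
d_m(p)=\frac{\dist(\langle m,g(p)\rangle,\Z)}{|A^Tm|}.
\]

\subsection{Two Lemmas on Equidistribution}

Write $\hat\nu(m)$ for the Fourier coefficients of a probability measure $\nu$ on $\T^n$.

\begin{lemma}\label{lem_fourier}
Let $(q_t,p_t)=f^t(q,p)$ and $K\ge1/\theta$. Let $\nu$ be the uniform measure on the points $q_t$, $K\le t<2K$. Then
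\[
|\hat\nu(m)|\le\frac C{d_m(p)}\Big(\frac1{K\theta}+K\mu\Big).
\]
\end{lemma}

\begin{proof}
Put $e_t=\exp(2\pi i\langle m,q_t\rangle)$ and $\phi=\langle m,g(p)\rangle$. Since $|p_t-p|\le CK\mu$ and $|m|\le CK|A^Tm|$, we have $e_{t+1}=e^{2\pi i\phi}e_t+O(|A^Tm|K\mu)$. Averaging over $t$ gives
\[
|1-e^{2\pi i\phi}|\,|\hat\nu(m)|\le2/K+C|A^Tm|K\mu.
\]
Finally, $|1-e^{2\pi i\phi}|\ge4|A^Tm|d_m(p)$ and $|A^Tm|\ge c\theta$.
\end{proof}

In the next lemma, $N_0$ and $W$ do not depend on $L$. This is what breaks the circularity described above.

\begin{lemma}\label{lem_values}
Let $V\subset\T^n$ be an open ball of radius less than $\frac14$, and let $h\in C^1(V)$ be nonconstant. There are $N_0\ge1$ and a nonzero subspace $W\subset\R^n$, spanned by integer vectors, such that for every $L$ there are $N_1\ge N_0$ and $\beta,\kappa>0$ with the following property. Let $\nu$ be a probability measure, and put
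\[
Z=\{m\in\Z^n:0<|m|\le N_1,\ |\hat\nu(m)|>\beta\}.
\]
Suppose that $Z$ has no element with $|m|\le N_0$, and that $Z\cap W$ does not span $W$. Then $V\cap\supp\nu$ contains $L+1$ points at which the values of $h$ are pairwise at least $\kappa$ apart.
\end{lemma}

The property persists if $N_0$ and $N_1\ge N_0$ are increased, or if $\beta$ is decreased.

\begin{proof}
Let $E$ be the span of the gradients of $h$ on $V$. Let $W$ be the smallest subspace that contains $E$ and is spanned by integer vectors. Choose small balls $V_1,\dots,V_d\subset V$ such that the gradients at any points $x_i\in V_i$ form a basis of $E$. Testing against smooth bump functions gives $N_0$ such that, if $\hat\nu(m)=0$ for $0<|m|\le N_0$, then $\supp\nu$ meets every $V_i$.

We first prove an exact statement. \emph{Suppose $\hat\nu(m)=0$ for $0<|m|\le N_0$, and the integer vectors $m\in W$ with $\hat\nu(m)\ne0$ span a proper subspace $W'$ of $W$. Then $h$ takes infinitely many values on $V\cap\supp\nu$.}

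By minimality of $W$ we have $E\not\subset W'$. Choose $v\perp W'$ that is not orthogonal to $E$. By the choice of the $V_i$, the open set $O=\{q\in V:\partial_vh(q)\ne0\}$ meets $\supp\nu$, so $\nu(O)>0$. It suffices to show that each set $Y=O\cap\{h=\text{const}\}$ is $\nu$-null.

Let $\mathbb S$ be the subtorus tangent to $W^\perp$, and let $\nu'$ be the average of the translates of $\nu$ over $\mathbb S$. The Fourier coefficients of $\nu'$ vanish outside $W'$, so $\nu'$ is invariant under the flow $q\mapsto q+tv$. Each orbit of this flow meets $Y$ at countably many times. By Fubini's theorem, $\nu'(Y)=0$. Now $h$ and $\nabla h$ are locally constant along $\mathbb S$. Hence $Y$ contains, with each of its points $q$, a neighbourhood of $q$ in $q+\mathbb S$. So $\nu(Y)>0$ would imply $\nu'(Y)>0$. This proves the exact statement.

If the lemma failed for some $L$, there would be counterexamples $\nu_i$ with $N_1\to\infty$ and $\beta,\kappa\to0$. A weak limit $\nu$ satisfies the hypotheses of the exact statement. So $V\cap\supp\nu$ contains $L+1$ points with distinct values of $h$. Each is a limit of points of $\supp\nu_i$, which is a contradiction.
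\end{proof}

\subsection{Choice of the Constants}\label{sec_constants}

We shall aim at \emph{reference points} $\tilde p_j=p_j^*+\xi_j$, where
\begin{equation}\label{eq_xi}
|\xi_j|\le\eta_0,\qquad|\xi_{j+1}-\xi_j|\le2\eta_0\delta.
\end{equation}
Take $c_0\le\frac12$ and $\eta_0\le c\eta$ small. If $|p-\tilde p_j|\le c_0\delta$, then $(\tilde p_{j+1}-p)/\delta$ is within $C(c_0+\eta_0+\delta)$ of $\psi(q_j^*,p)$. By Lemma \ref{lem_inverse}, it equals $\psi(q,p)$ for some $q\in B(q_j^*,r_0/2)$.

Fix a small $r>0$ and a finite family $\V$ of balls of radius $r$, such that every ball of radius $2r$ in $\T^n$ contains a member of $\V$. Then, whenever $|p-\tilde p_j|\le c_0\delta$, there is $V\in\V$ with $\overline V\subset B(q_j^*,r_0)$ and
\begin{equation}\label{eq_steer}
|p+\delta\psi(q,p)-\tilde p_{j+1}|\le c_0\delta/2\qquad\text{for all }q\in V.
\end{equation}

For a unit vector $e$, the function $h=\langle e,\psi(\cdot,p)\rangle$ satisfies $\|h\|_{C^2}\le C$ and $|\nabla h|\ge c$. Let $\mathcal K_V$ be the closure in $C^1(\overline V)$ of all functions with these two bounds. It is compact. To each $\mathbf h=(h_V)\in\prod_{V\in\V}\mathcal K_V$, Lemma \ref{lem_values} assigns subspaces $W_V$ and a common $N_0$. Apply the lemma with
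\[
L=\#\{m\in\Z^n:0<|m|\le N_0\}+\#\V
\]
to obtain common $N_1$, $\beta$ and $\kappa$. By compactness there are finitely many tuples, which we call \emph{models}, such that every tuple is within $\kappa/4$ of some model in the $C^0$ norm. Here $\kappa$ is the constant of that model.

Each model keeps its own $N_0$, $L$, $\kappa$ and $W_V$. We take one large $N_1$ and one small $\beta$ for all the models, so that each $W_V$ contains a nonzero integer vector of norm at most $N_1$.

There are positive integers $J$ and $C_*$, depending only on $n$ and $N_1$, with this property. If $m,m_1,\dots,m_d$ are integer vectors of norm at most $N_1$, and $m$ is in the span of the independent vectors $m_i$, then $Jm=\sum c_im_i$ with integers $|c_i|\le C_*$.

Among the nonzero $m\in W_V\cap\Z^n$ with $|m|\le N_1$, let $m_V$ maximise $|A^Tm|$. If $m_1,\dots,m_d$ is a basis of $W_V$ made of such vectors, then
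\[
|A^TJm_V|\,d_{Jm_V}(p)\le C_*\sum_i|A^Tm_i|\,d_{m_i}(p).
\]
By the choice of $m_V$, it follows that
\begin{equation}\label{eq_span}
d_{Jm_V}(p)\le nC_*\max_id_{m_i}(p).
\end{equation}
The \emph{list} of a model is
\[
\mathcal M=\{m:0<|m|\le N_0\}\cup\{Jm_V:V\in\V\}.
\]
It has at most $L$ elements. Fix $0<b\le\frac12$ with $b\le\kappa/10$ for every model, and put $b'=b/(nC_*)$. None of the constants chosen here depends on $\epsilon$.

\subsection{Choice of the Reference Points}

Let $\mathcal R$ be the union of the $\mathcal R_m$ with $0<|m|\le JN_1$. A uniformly bounded number of its hyperplanes meet any ball of radius $2$. Call $j$ \emph{free} if $\dist(\tilde p_j,\mathcal R)>\delta$, and put
\[
\Delta_j=\min\big\{1,\max\{\delta,\dist(\tilde p_j,\mathcal R)\}\big\}.
\]
Divide the indices into blocks of $N_*=\lceil1/\delta\rceil$ consecutive integers.

\begin{lemma}\label{lem_path}
The $\xi_j$ can be chosen so that \eqref{eq_xi} holds and every block has the following properties.
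\begin{enumerate}[(R1)]
\item For each $j$, any two hyperplanes of $\mathcal R$ that meet $B(\tilde p_j,\delta^{3/4})$ make an angle of at most $\delta^{1/4}$.
\item The first index is free, and at most $\delta^{-1/8}$ indices are not free.
\item The sum of $1/\Delta_j$ over the block is at most $C\delta^{-1}\log\frac1\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the $i$-th block put $\xi_j=(1-l/N_*)v_i+(l/N_*)v_{i+1}$, where $0\le l<N_*$ is the position of $j$ in the block and $v_i\in B(0,\eta_0)$. Then \eqref{eq_xi} holds.

Choose $v_i$ and $v_{i+1}$ independently and uniformly. One of the two weights is at least $\frac12$, so each $\tilde p_j$ has uniformly bounded density. For a given $j$, condition (R1) then fails with probability $O(\delta^{3/2}/\delta^{1/4})=o(\delta)$. The index is not free with probability $O(\delta)$, and the expectation of $1/\Delta_j$ is $O(\log\frac1\delta)$. By the union bound and Markov's inequality, the block satisfies (R1--3) with probability at least $0.9$.

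Call $v_i$ \emph{good} if more than half of the choices of $v_{i+1}$, in measure, make the $i$-th block satisfy (R1--3). The good $v_i$ have probability at least $0.8$. So a good $v_i$ admits a successful choice of $v_{i+1}$ that is itself good. Starting from a good $v_1$, we can continue along the whole chain.
\end{proof}

\subsection{Construction of the Orbit}

Cut the chain at its free indices. Consider a piece $[i,i']$ between consecutive free indices, or the final piece of a finite chain. By (R2), its reference points lie within $C\delta^{7/8}$ of $\tilde p_i$. By (R1), there is a unit vector $e$ such that every hyperplane of $\mathcal R$ meeting some $B(\tilde p_j,\delta)$, $i\le j\le i'$, has a unit normal within $\delta^{1/4}$ of $e$.

Put $h_V=\langle e,\psi(\cdot,\tilde p_i)\rangle$ for those $V$ with $\overline V\subset B(q_j^*,r_0)$ for some $i\le j<i'$. Choose the other $h_V\in\mathcal K_V$ arbitrarily. Fix a model within $\kappa/4$ of this tuple, and let $\mathcal M$ be its list. We require the landing point $(q,p)$ at each index $j$ of the piece to satisfy
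\begin{equation}\label{eq_inv}
|p-\tilde p_j|\le c_0\delta,\qquad d_m(p)\ge b\delta\quad\text{for all }m\in\mathcal M.
\end{equation}
At a free index the first condition implies the second, for every model. So we may change the model from one piece to the next.

Suppose \eqref{eq_inv} holds at $j<i'$. Put
\[
K_j=\lceil C_1/(\theta\Delta_j)\rceil+K_0.
\]
Then $K_j\le C/(\theta\delta)$, and so $K_j\mu=o(\delta)$. Let $\nu$ be the measure of Lemma \ref{lem_fourier} with $K=K_j$.

Suppose $0<|m|\le N_1$ and $d_m(p)\ge b'\delta$. Then $d_m(p)\ge b'\Delta_j$: if $j$ is free we have $d_m(p)\ge\Delta_j/2$, and otherwise $\Delta_j=\delta$. Lemma \ref{lem_fourier} gives $|\hat\nu(m)|\le\beta$, once $C_1$ is large and $\epsilon$ is small. Thus every $m$ in the set $Z$ of Lemma \ref{lem_values} has $d_m(p)<b'\delta$. By \eqref{eq_inv}, no such $m$ has $|m|\le N_0$. By \eqref{eq_span} and \eqref{eq_inv}, $Z\cap W_V$ does not span $W_V$ for any $V$.

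Take $V$ as in \eqref{eq_steer}, and apply Lemma \ref{lem_values} to the model. We obtain $L+1$ times $t\in[K_j,2K_j)$ with $q_t\in V$, for which the values $h_V(q_t)$ are pairwise at least $\kappa/2$ apart. For each of them, a disc with label $(q_t,p_t)$ has its landing point at an action
\[
p'=p+\delta\psi(q_t,p)+o(\delta)=p+\delta\psi(q_t,\tilde p_i)+o(\delta).
\]
These $L+1$ candidates lie in $B(\tilde p_{j+1},c_0\delta)$, by \eqref{eq_steer}. The numbers $\langle e,p'\rangle$ are pairwise at least $\kappa\delta/3$ apart.

For $m\in\mathcal M$, at most one hyperplane of $\mathcal R_m$ meets $B(\tilde p_{j+1},\delta)$. If two candidates were within $b\delta$ of it, their values of $\langle e,\cdot\rangle$ would differ by at most $2b\delta+\delta^{5/4}<\kappa\delta/3$. So each element of $\mathcal M$ excludes at most one candidate. As $\#\mathcal M\le L$, some candidate satisfies \eqref{eq_inv} at $j+1$. Call its time $t_j$.

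To start, regard $(0,\tilde p_1)$ as the landing point at the free index $1$, and put $D_1=D(f^{t_1}(0,\tilde p_1))$. For $j\ge2$ the landing point is $S^*(D_{j-1})$, and we put $D_j=T_{t_j}D_{j-1}$. At the last index of a finite chain take $t_j=K_0$. The compact sets $F^{-(t_2+\dots+t_j)}(D_j)$ are nested, so one orbit visits all the discs.

Choose the $z_j$ on this orbit as in Section \ref{sec_p1}, using Proposition \ref{prop_discs}(i) and (iii). Then $d(z_j,\L_j)\le C(\eta_0+\delta)<\eta$ and $n_j\le t_j+t_{j+1}$. By (R3), the $t_j$ of a block sum to at most
\[
C\theta^{-1}\delta^{-1}\log\tfrac1\delta+2N_*(K_0+1)\le C\theta^{-1}\delta^{-1}\log\tfrac1\epsilon.
\]
Any $N+1$ consecutive indices meet at most $N\delta+2$ blocks, and the theorem follows. \qed

\section{Proof of Theorem \ref{thm3}}\label{sec_p3}

Let $\Lambda=\T^n\times\R^n$ and $\delta=\epsilon^\upsilon$. For $0\le t\le1$ define
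\[
S_t(q,p)=\big(q+\tfrac t2(1,\dots,1),\ p+t\delta(\sin2\pi q_1,\dots,\sin2\pi q_n)\big),
\]
and put $S=S_1$. Let $U=\{\max_i|q_i|<\frac1{10}\}$ and $U'=\{\max_i|q_i|<\frac18\}$. The chain consists of equally spaced actions from $(0,\dots,0,-3)$ to $(0,\dots,0,3)$, with spacing between $\delta/20$ and $\delta/10$. Assumptions [A3] and [B2] hold for $S|_U$.

\subsection{The Ambient Map}

Each example will have a diffeomorphism $f$ of $\Lambda$ with uniformly bounded first and second derivatives, and with $\|Df^{\pm1}\|\le2$. We embed it in a map of H\'enon type whose crossings can all be described.

Choose smooth cut-off functions with values in $[0,1]$, as follows. The function $\chi_1(q)$ is supported in $U'$ and equals $1$ near $\overline U$. The function $\chi_2(x)$ is supported in $(\frac23,2)$ and equals $1$ on $[0.9,1.1]$. The function $\chi_3(x)$ is $0$ for $x\le\frac13$ and $1$ for $x\ge\frac23$. On $M=\Lambda\times\R^2$ define the diffeomorphism
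\[
F(y,x',x)=\big(f(S_{\chi_3(x)}y),\ x,\ P(x,y)-x'\big),\qquad P=20x-20\chi_1(q)\chi_2(x).
\]
Near $\Lambda\times\{0\}$ it is the product of $f$ and a linear saddle with eigenvalues $\lambda^{\pm1}$, where $\lambda+\lambda^{-1}=20$. Along an orbit,
\begin{equation}\label{eq_henon}
x_{t+1}+x_{t-1}=P(x_t,y_t).
\end{equation}
For $y_0\in U$, the sequence $x_t=20\lambda^{|t|}/(20-2\lambda)$ solves \eqref{eq_henon}, with $y_t=f^t(y_0)$ for $t\le0$ and $y_t=f^t(Sy_0)$ for $t>0$. Along this orbit the derivative of $F$ in the plane is the same linear saddle. So these orbits form a channel with scattering map $S|_U$, and [A1] holds with $\sigma=0$, hence with every $\sigma\ge0$.

Consider a crossing. At both ends $|x|,|x'|<\frac14$. If the maximum of $|x_t|$ were at least $2$, it would be attained at an interior time, where $P=20x_t$. This contradicts \eqref{eq_henon}. So $|x_t|<2$ and $|P|<4$ throughout. If $x_t>\frac13$, then $P\ne20x_t$, which forces $x_t>\frac23$ and $y_t\in U'$. We conclude:
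\begin{quote}
\emph{Along a crossing, each step applies to $y$ either $f$, or $f\circ S$ at a point of $U'$.}
\end{quote}
We call a step of the second kind a jump. A crossing starts with $p_n<-2$ and ends with $p_n>2$. The map $S$ changes $p_n$ by at most $\delta$, and sends $U'$ into $\{|q_n-\frac12|<\frac18\}$.

\subsection{Proof of (i)}

Let $f$ be the time-one map of the Hamiltonian
\[
\tfrac\theta2|p|^2+\theta\delta^2(1+\cos2\pi q_n).
\]
Then [A2] and [B1] hold with $g(p)=\theta p$, and the error is $O(\theta\delta^2)=O(\epsilon^k)$. The function $H=\frac12(p_n/\delta)^2+1+\cos2\pi q_n$ is a first integral. The set
\[
\mathcal T=\{p_n\le0\}\cup\{H\le2\}
\]
is $f$-invariant, because $p_n$ cannot vanish where $H>2$.

On $U'$ we have $1+\cos2\pi q_n>1.7$, so $p_n<0.78\,\delta$ on $\mathcal T\cap U'$. The image of such a point under $S$ has $p_n<1.78\,\delta$ and $1+\cos2\pi q_n<0.3$. Therefore it satisfies $p_n\le0$ or $H<2$. So jumps also preserve $\mathcal T$. Since $\mathcal T\subset\{p_n\le2\delta\}$, there is no crossing.

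\subsection{Proof of (ii)}

Here $\tau>\upsilon$. Put $a=\sqrt{\theta\delta}$, so that $a\le\delta$ and $a^3\le\epsilon^k$. Define
\[
g_i=p_i\quad(i<n),\qquad g_n=\theta p_n+4a^2\sin(p_1/a).
\]
The matrix $Dg$ is triangular, and the bounds on $g$ in [A2] hold. Write $\xi=p_1/a$ and $X=p_n/\delta$. Let $\chi$ be a smooth compactly supported function with $|\chi|\le\frac32$ and $\chi(X)=X$ on $[-1,1]$. Let $f$ be the time-one map of
\[
\dot q=g(p),\qquad\dot p_1=\frac{200\,a^3}{1-\frac12\chi(X)\sin\xi},\qquad\dot p_i=0\quad(i>1).
\]
The error in [A2] is $O(a^3)$. The right-hand side for $\dot p_1$ has $C^2$ norm $O(a)$, so the required bounds on the derivatives of $f$ hold.

When $|X|\le1$, the variable $\xi$ increases along the flow, and
\[
\frac{dq_n}{d\xi}=\frac1{200}(X+4\sin\xi)\Big(1-\frac X2\sin\xi\Big).
\]
This periodic function of $\xi$ has mean zero and is bounded by $7.5/200$. Hence $q_n$ stays for ever within $15\pi/200<\frac14$ of its initial value. An orbit that lands in $\{|p_n|\le\delta\}$ after a jump therefore never returns to $U'$.

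Only jumps change $p_n$. The first jump that reaches $p_n\ge-\delta$ lands in $\{-\delta\le p_n<0\}$, and no further jump is possible. So there is no crossing.

\subsection{Proof of (iii)}

Let $f(q,p)=(q+\theta p,p)$. After landing at $p_n\ne0$, the angle $q_n$ must travel at least $\frac14$ before the next jump. This takes at least $1/(4\theta|p_n|)$ iterates. After landing at $p_n=0$, no further jump is possible.

A crossing lands in each interval $[l\delta,(l+1)\delta)$ with $0\le l<1/\delta$, and it must jump again afterwards. Its duration is therefore at least
\[
\sum_{0\le l<1/\delta}\frac1{4\theta(l+1)\delta}\ge\frac1{4\theta\delta}\log\frac1\delta.
\]
This completes the proof of Theorem \ref{thm3}. \qed

\begin{thebibliography}{99}

\bibitem{ADGR} R. L. Anderson, A. Delshams, M. Gidea and P. Roldan, Effective shadowing of transition maps for a Hamiltonian saddle-center-center equilibrium, arXiv:2610.16404.

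\bibitem{Ar} V. I. Arnold, Instability of dynamical systems with many degrees of freedom, \emph{Dokl. Akad. Nauk SSSR} 156 (1964).

\bibitem{BBB} M. Berti, L. Biasco and P. Bolle, Drift in phase space: a new variational mechanism with optimal diffusion time, \emph{J. Math. Pures Appl.} 82 (2003).

\bibitem{CFG} A. Clarke, J. Fejoz and M. Guardia, Topological shadowing methods in Arnold diffusion: weak torsion and multiple time scales, \emph{Nonlinearity} 36 (2023). Section numbers refer to arXiv:2204.14135v1.

\bibitem{CFG2} A. Clarke, J. Fejoz and M. Guardia, Why are inner planets not inclined?, arXiv:2210.11311.

\bibitem{CG} J. Cresson and C. Guillet, Periodic orbits and Arnold diffusion, \emph{Discrete Contin. Dyn. Syst.} 9 (2003).

\bibitem{CW} J. Cresson and S. Wiggins, A $\lambda$-lemma for normally hyperbolic invariant manifolds, arXiv:math/0510645.

\bibitem{DT} M. Davletshin and D. Treschev, Arnold diffusion in multidimensional a priori unstable Hamiltonian systems, arXiv:1807.07832.

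\bibitem{De} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{DLS06} A. Delshams, R. de la Llave and T. M. Seara, A geometric mechanism for diffusion in Hamiltonian systems overcoming the large gap problem, \emph{Mem. Amer. Math. Soc.} 179 (2006).

\bibitem{DLS08} A. Delshams, R. de la Llave and T. M. Seara, Geometric properties of the scattering map of a normally hyperbolic invariant manifold, \emph{Adv. Math.} 217 (2008).

\bibitem{DLS16} A. Delshams, R. de la Llave and T. M. Seara, Instability of high dimensional Hamiltonian systems: multiple resonances do not impede diffusion, \emph{Adv. Math.} 294 (2016).

\bibitem{GT} V. Gelfreich and D. Turaev, Arnold diffusion in a priori chaotic symplectic maps, \emph{Comm. Math. Phys.} 353 (2017).

\bibitem{GL} M. Gidea and R. de la Llave, Topological methods in the instability problem of Hamiltonian systems, \emph{Discrete Contin. Dyn. Syst.} 14 (2006).

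\bibitem{GLS} M. Gidea, R. de la Llave and T. M. Seara, A general mechanism of diffusion in Hamiltonian systems: qualitative results, \emph{Comm. Pure Appl. Math.} 73 (2020).

\bibitem{JT} C. K. R. T. Jones and S.-K. Tin, Generalized exchange lemmas and orbits heteroclinic to invariant manifolds, \emph{Discrete Contin. Dyn. Syst. Ser. S} 2 (2009).

\bibitem{Tr} D. Treschev, Evolution of slow variables in a priori unstable Hamiltonian systems, \emph{Nonlinearity} 17 (2004).

\bibitem{ZG} P. Zgliczy\'nski and M. Gidea, Covering relations for multidimensional dynamical systems, \emph{J. Differential Equations} 202 (2004).

\end{thebibliography}

\end{document}
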